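# Large deviations for the intersection of two critical branching random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A critical branching random walk is a random walk indexed by a critical Galton–Watson tree. It is the mean-field model for critical percolation clusters, lattice trees and epidemics at threshold. We study the number of sites of $\mathbb Z^d$, $d\ge 9$, visited by both of two independent such walks. Its tail was known to be a stretched exponential with exponent $1-4/d$, with different constants in the upper and lower bounds. We prove a large deviation principle with speed $t^{1-4/d}$ and identify the rate through a fourth-order variational problem. We also show that a large intersection is concentrated in a single ball, and we give two applications.

## 1. Introduction

Let $(p_j)_{j\ge0}$ be a probability distribution with generating function $g(s)=\sum_jp_js^j$, and let $\mathcal T$ be a Galton–Watson tree with this offspring distribution. Attach an independent step of simple random walk on $\mathbb Z^d$ to each edge. The position $X_v$ of an individual $v$ is the starting point plus the sum of the steps along its ancestral line. The local time and the range of this branching random walk are
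$$
\ell(x):=\#\{v\in\mathcal T:X_v=x\},\qquad R:=\{x:\ell(x)\ge1\}.
$$

We assume throughout that $(p_j)$ has mean one, variance $\sigma^2>0$ and a finite exponential moment, and that $d\ge9$. The tree is then finite, but its size has infinite mean.

Let $R$ and $R'$ be the ranges of two independent copies started at the origin. Our main contribution is to prove that
$$
\lim_{t\to\infty}t^{-(1-4/d)}\log\mathbb P(|R\cap R'|\ge t)
$$
exists, and to compute it. No restriction is placed on the sizes or lifetimes of the trees.

The method is adapted from the work of Gao and Zhu [10] on Hawkes processes with a large initial intensity $n$. There, the branching structure makes the logarithmic moment generating function affine in $n$, with a slope that solves a Riccati-type equation. This gives a large deviation principle at speed $n$, whose rate is the entropy cost of changing the birth rate.

We use both halves of this idea in a spatial form. The moment generating function of $\ell$ solves a lattice version of the equation $\frac1{2d}\Delta U+\frac{\sigma^2}2U^2+W=0$, and this gives the upper bound. For the lower bound, we show that one ancestor can produce a large initial population at negligible cost. We then change the birth rate of that population.

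We next compare our results with earlier work. For two simple random walks in $d\ge5$, Khanin, Mazel, Shlosman and Sinai [11] found the exponent $1-2/d$. Van den Berg, Bolthausen and den Hollander [6] obtained a large deviation principle for two Wiener sausages with a finite time horizon, and conjectured the answer for an infinite horizon. Asselah and Schapira [2] proved that conjecture for random walks. Chen and Mörters [7] treated intersection local times.

For branching random walks, Le Gall and Lin [13] studied the size of the range, and Zhu [16] introduced the branching capacity. Angel, Hutchcroft and Járai [1] estimated the tail of the local time at a point. Asselah, Schapira and Sousi [4] proved exponential moment bounds for additive functionals. Lee [14] used the semilinear equation above to study deviations of occupation times of super-Brownian motion. The closest result is that of Asselah and Schapira [3], who identified the exponent $1-4/d$ for the intersection, with constants that do not match. To our knowledge, the existence of the limit has remained open.

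Several ingredients come from these works. The description of a range as a set with density $1-e^{-f}$ is the "Swiss cheese" picture of [5, 6]. The reduction to finitely many dense boxes follows the strategy of [2]. Lemma 3(ii) is a form of the moment bound of [4], and diagrammatic moment estimates like those in Lemma 4 appear in [1, 3]. We prove all the versions that we need.

Section 2 states the results and Section 3 gives two applications. Section 4 proves Theorems 1 and 2. Two analytic lemmas are proved in the appendix.

## 2. Main results

### 2.1. Notation and background of large deviations theory

We use the following notation.

- $\mathbb P_x$ and $\mathbb E_x$ refer to the walk started at $x$. The subscript is omitted when $x=0$. A prime refers to the second copy.
- $P$ is the transition operator of simple random walk, and $G=\sum_{n\ge0}P^n$ is its Green function. Thus $\mathbb E_x\ell(y)=G(x-y)$.
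- $\Gamma$ is the fundamental solution of $-\frac1{2d}\Delta$ on $\mathbb R^d$, and $G_2(x):=(1+|x|)^{4-d}$.
- $B(x,\rho)$ is the open Euclidean ball, and $\langle\cdot,\cdot\rangle$ denotes a sum or an integral.
- $\gamma:=1-4/d$.

We use the following standard facts about simple random walk [12]. We have $G(x)\sim\Gamma(x)$ as $|x|\to\infty$, so $G(x)\asymp(1+|x|)^{2-d}$ and $G*G\le CG_2$. The local central limit theorem holds. For $L\ge2$, the walk stays in $B(0,L)$ for $n\ge L^2$ steps with probability at least $e^{-Cn/L^2}$. We also use Kolmogorov's estimate, by which $\mathcal T$ reaches generation $n$ with probability at most $C/n$.

Random variables $\xi_t$ satisfy a large deviation principle with speed $a_t$ and rate function $I$ if $I$ is lower semicontinuous and, for every Borel set $A$,
$$
-\inf_{A^\circ}I\le\liminf_{t\to\infty}\frac1{a_t}\log\mathbb P(\xi_t\in A)\le\limsup_{t\to\infty}\frac1{a_t}\log\mathbb P(\xi_t\in A)\le-\inf_{\overline A}I .
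$$
See [8] for background.

### 2.2. Large deviation analysis for large intersections

The rate involves two constants. The first is
$$
\beta:=\lim_{|x|\to\infty}\frac{\mathbb P_x(0\in R)}{G(x)}\in(0,\infty).
$$
Up to normalization, it is the branching capacity of a point [16]. Its existence is also proved in Lemma 6.

To define the second, let $\mathcal C$ be the set of nonnegative $C^2$ functions on $\mathbb R^d$ that tend to zero at infinity. Put
$$
E(f):=\int_{\{f>0\}}\frac{(\Delta f)^2}{f}\,dx,\qquad \operatorname{vol}(f):=\int_{\mathbb R^d}(1-e^{-f})^2dx,
$$
and
$$
\chi_d:=\inf\{E(f):f\in\mathcal C,\ \operatorname{vol}(f)\ge1\}.
$$

**Theorem 1.** *We have $0<\chi_d<\infty$ and*
$$
\lim_{t\to\infty}\frac1{t^{1-4/d}}\log\mathbb P(|R\cap R'|\ge t)=-\mathcal I,\qquad \mathcal I:=\frac{\chi_d}{4d^2\sigma^2\beta}. \tag{2.1}
$$
*Consequently, $|R\cap R'|/t$ satisfies a large deviation principle on $[0,\infty)$ with speed $t^{1-4/d}$ and rate function $x\mapsto\mathcal I x^{1-4/d}$.*

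We make four comments.

(a) The constant $\chi_d$ depends only on the dimension. The offspring distribution enters only through the product $\sigma^2\beta$.

(b) In the strategy used for the lower bound, each walk has a local time of about $f(x/t^{1/d})/\beta$ near $x$. It then covers a fraction $1-e^{-f}$ of the sites there, at cost $E(f)/(8d^2\sigma^2\beta)$.

(c) The rate function is concave, so it is not a Legendre transform. We apply moment generating functions only to linear functionals of the local times.

(d) We do not claim that the infimum defining $\chi_d$ is attained, and we do not treat trees conditioned to be infinite.

#### 2.2.1. Most likely configurations

The next result shows that a large intersection forms in one place.

**Theorem 2.** *For every $b\in(0,1)$ there are $K<\infty$ and $c>0$ such that, for all large $t$,*
$$
\mathbb P\Big(\sup_x|R\cap R'\cap B(x,Kt^{1/d})|>bt\ \Big|\ |R\cap R'|\ge t\Big)\ge1-e^{-ct^{1-4/d}} .
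$$

## 3. Examples and applications

### 3.1. Example 1: The largest overlap of two outbreaks

Regard $R$ and $R'$ as the sets of sites reached by two independent strains of an epidemic at threshold. Let $O_1,O_2,\dots$ be the overlaps $|R\cap R'|$ in independent repetitions. By Theorem 1,
$$
\mathbb P\big(O_1\ge(a\log n)^{1/\gamma}\big)=n^{-a\mathcal I+o(1)} .
$$
This is summable if $a\mathcal I>1$. If $a\mathcal I<1$, the probability that none of $O_1,\dots,O_n$ reaches this level is at most $\exp(-n^{1-a\mathcal I+o(1)})$, which is summable. The Borel–Cantelli lemma gives
$$
\lim_{n\to\infty}\frac{\max_{i\le n}O_i}{(\log n)^{d/(d-4)}}=\Big(\frac{4d^2\sigma^2\beta}{\chi_d}\Big)^{d/(d-4)}\quad\text{almost surely.}
$$

### 3.2. Example 2: Two branched polymers with attraction

Give a pair of walks the weight $\exp(\lambda|R\cap R'|^{\gamma})$. Integrating the tail (2.1) shows that the expected weight is finite for $\lambda<\mathcal I$ and infinite for $\lambda>\mathcal I$. Thus $\mathcal I$ is the exact threshold for the existence of the corresponding Gibbs measure.

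## 4. Proofs of Theorems 1 and 2

Set $L:=t^{1/d}$ and $N:=L^{d-4}=t^\gamma$. All estimates are for $L$ large, and the constants $c,C$ never depend on $L$. Define
$$
Q_z:=\{x\in\mathbb Z^d:x/L\in z+[0,1)^d\}\quad(z\in\mathbb Z^d),\qquad \bar\ell:=L^{-d}\sum_x\ell(x)\delta_{x/L}.
$$

### 4.1. Moment generating functions of the local times

We begin with some estimates on $G$. One of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$, so
$$
G(x-z)G(z-y)\le CG(x-y)\big(G(x-z)+G(z-y)\big). \tag{4.1}
$$
Let $S(y_1,\dots,y_n)$ be the sum, over all spanning trees on $\{1,\dots,n\}$, of the product of $G_2(y_i-y_j)$ over the edges. For $n=1$ put $S=1$. We claim that, for $n\ge2$,
$$
\sum_zG(x-z)\prod_{i=1}^nG(z-y_i)\le C_nS(y_1,\dots,y_n)\sum_{i=1}^nG(x-y_i). \tag{4.2}
$$
For $n=2$, we may assume by symmetry that $|x-y_2|\ge|y_1-y_2|/2$. By (4.1), the left side is at most $CG(x-y_1)(G_2(x-y_2)+G_2(y_1-y_2))$, which proves the claim. For $n>2$, apply (4.1) to the last two factors and use induction.

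Since $d\ge9$, we can fix $s\in(d/(d-4),2)$. Then $G_2^s$ and $G_2^2$ are summable, so
$$
\sum_{z_1,\dots,z_n}\big(S(0,z_1,\dots,z_n)^s+S(0,z_1,\dots,z_n)^2\big)<\infty. \tag{4.3}
$$
Comparison with a ball shows that, for every finite set $A$,
$$
\sup_xG_2*1_A(x)\le C|A|^{4/d}. \tag{4.4}
$$

**Lemma 3.** *(i) If $w>0$ and $e^Vg(Pw)\le w$, then $\mathbb E_xe^{\langle\ell,V\rangle}\le w(x)$.*

*(ii) There is $c_0>0$ such that, if $V\ge0$ and $\sup G_2*V\le c_0$, then*
$$
\mathbb E_xe^{\langle\ell,V\rangle}\le1+3G*V(x)\le2 .
$$

*Proof.* (i) The process $\prod_{|v|<n}e^{V(X_v)}\prod_{|v|=n}w(X_v)$ is a nonnegative supermartingale. It equals $e^{\langle\ell,V\rangle}$ after extinction. Apply Fatou's lemma.

(ii) For small $V,r\ge0$ we have $e^Vg(1+r)\le1+r+2V+C_1r^2$. Put $u:=G*(2V+9C_1(G*V)^2)$. By (4.2), $G*(G*V)^2\le Cc_0\,G*V$. Hence $u\le3G*V\le Cc_0$ if $c_0$ is small. Then also $Pu\le3G*V$, so
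$$
e^Vg(1+Pu)\le1+Pu+2V+9C_1(G*V)^2=1+u .
$$
Now use (i). ∎

The intersection can form arbitrarily far from the origin, so we shall have to sum over its possible locations. The next lemma makes this possible with an arbitrarily small loss in the exponent.

**Lemma 4.** *Fix $n\ge1$, $A<\infty$ and $\theta\in(0,1)$. Suppose that $|u|\le AL^{-2}$, and that $u$ and $Pu$ vanish outside a union of $n$ balls of radius $AL$. Put*
$$
V:=\log(1+u)-\log g(1+Pu).
$$
*There is $C=C(n,A,\theta)$ such that, for all $z_1,\dots,z_n\in\mathbb Z^d$,*
$$
\mathbb E\big[e^{\theta\langle\ell,V\rangle};\,R\cap Q_{z_j}\ne\emptyset\text{ for all }j\big]\le L^CS(0,z_1,\dots,z_n).
$$

*Proof.* Call the balls $B_1,\dots,B_n$ and their union $D$. Put $w(x):=\mathbb E_xe^{\theta\langle\ell,V\rangle}$. By Lemma 3(i) and Jensen's inequality, $w\le(1+u)^\theta$, and hence $Pw\le(1+Pu)^\theta$. Also $w=e^{\theta V}g(Pw)\ge c$.

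The function $a:=e^{\theta V}g'(Pw)$ is therefore bounded, and $a\le1$ outside $D$. Let $\widetilde G:=\sum_{i\ge0}(aP)^i$. For points $y_1,\dots,y_n$ and nonempty $J\subset\{1,\dots,n\}$, put
$$
M_J(x):=\mathbb E_x\Big[e^{\theta\langle\ell,V\rangle}\prod_{j\in J}\ell(y_j)\Big].
$$
The product counts choices of one individual at each $y_j$. Decomposing at their most recent common ancestor gives
$$
M_J(x)=\sum_z\widetilde G(x,z)e^{\theta V(z)}\sum g^{(r)}(Pw(z))\prod_{j\in J_0}1_{\{y_j=z\}}\prod_{i=1}^rPM_{J_i}(z). \tag{4.5}
$$
The inner sum runs over $J_0\subset J$ and partitions of $J\setminus J_0$ into $r\ge0$ blocks $J_1,\dots,J_r$. The term with $J_0=\emptyset$ and $r=1$ is omitted.

For a singleton, (4.5) reads $M_{\{j\}}(x)=\widetilde G(x,y_j)w(y_j)$. By Hölder's inequality and Lemma 3,
$$
M_{\{j\}}(x)\le(1+u(x))^\theta\big(\mathbb E_x\ell(y_j)^{1/(1-\theta)}\big)^{1-\theta}\le C .
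$$
Hence $\widetilde G\le C$. We improve this to
$$
\widetilde G(x,y)\le L^CG(x-y). \tag{4.6}
$$
Write $\widetilde G(x,y)$ as a sum over paths. Cut each path at its first visit to $D$, say in $B_j$, and at its last visit to $B_j$. Repeat this with the remainder of the path. Each ball is used at most once, and there are at most $L^C$ choices for the cut points.

The segments between a first and a last visit have total weight at most $\sup\widetilde G\le C$. The other segments avoid $D$ except at their ends, so their total weight is at most $C$ times $G$. Finally,
$$
G(x-x_1)G(x_2-y)\le CL^{d-2}G(x-y)\quad\text{if }|x_1-x_2|\le2AL .
$$
Applying this at most $n$ times proves (4.6).

We now show by induction on $|J|$ that
$$
M_J(x)\le L^CS((y_j)_{j\in J})\sum_{j\in J}G(x-y_j).
$$
For singletons this follows from (4.6). For $|J|\ge2$, bound $1_{\{y_j=z\}}$ by $G(z-y_j)$ in (4.5), and use $PG\le G$. Each term then has at least two factors of the form $G(z-y_j)$, one for each block and one for each element of $J_0$. Apply (4.6) and (4.2). A spanning tree on these representatives, together with spanning trees on the blocks, is a spanning tree on $J$. This completes the induction.

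To finish, take $x=0$ and sum over $y_j\in Q_{z_j}$, using $G\le CG_2$ and $G_2(y_i-y_j)\le CG_2(z_i-z_j)$. ∎

### 4.2. From local times to ranges

For $M_1<\infty$, let $\mathcal K$ be the set of Radon measures $\mu$ on $\mathbb R^d$ with
$$
\mu(B(x,\rho))\le M_1\rho^4\quad\text{for all }x\in\mathbb R^d,\ \rho\ge1 .
$$
This set is compact in the vague topology. For $M\ge1$, put $\Lambda:=e^{MN}$ and
$$
\mathcal G:=\{R\subset[-\Lambda,\Lambda]^d,\ \bar\ell\in\mathcal K\}.
$$

**Lemma 5.** *Fix $M\ge1$.*

*(i) There is $M_1$ such that $\mathbb P(\mathcal G^c)\le Ce^{-MN}$.*

*(ii) For each $\delta>0$ there is $k$ with the following property. Outside an event of probability $Ce^{-MN}$, there are at most $k$ cubes $Q_z$, each visited by both walks, that contain all but $2\delta L^d$ points of $R\cap R'$.*

*Proof.* (i) By Kolmogorov's estimate, the range leaves $[-\Lambda,\Lambda]^d$ with probability at most $C/\Lambda$. If it does not, it suffices to check the growth bound, with a smaller constant $M_2$, on at most $(C\Lambda)^{d+1}$ balls with integer centres and radii. Apply Lemma 3(ii) with $V=c(\rho L)^{-4}1_{B(Lx,\rho L)}$, which is allowed by (4.4). This gives
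$$
\mathbb P\big(\bar\ell(B(x,\rho))>M_2\rho^4\big)\le2e^{-cM_2N}.
$$
Take $M_2$ large.

(ii) Call $Q_z$ dense for $\ell$ if $\ell(Q_z)>\delta_1L^d$. Let $A$ be the part of $R'$ lying in cubes that are not dense for $\ell'$. We bound $G_2*1_A(x)$ on $\mathcal G'$, using (4.4) within distance $KL$ of $x$ and the growth bound on dyadic shells beyond. This gives
$$
\sup G_2*1_A\le C\big(K^4\delta_1^{4/d}+M_1K^{8-d}\big)L^4 .
$$
Choose $K$ large and then $\delta_1$ small, so that the right side is at most $c_0\delta L^4/M$. Condition on the second walk and apply Lemma 3(ii) with $V=M\delta^{-1}L^{-4}1_A$. Then $|R\cap A|\le\delta L^d$ except with probability $2e^{-MN}$. The same holds with the two walks exchanged.

It remains to bound the number of cubes that are dense for both walks. For distinct $z_1,\dots,z_k$, let $\pi(\mathbf z)$ be the probability that all the $Q_{z_j}$ are dense for $\ell$. Lemma 3(ii) and (4.4) give $\pi(\mathbf z)\le2e^{-c\delta_1k^\gamma N}$, with $c$ independent of $k$. Lemma 4 with $u=0$ gives $\pi(\mathbf z)\le L^CS(0,\mathbf z)$. By (4.3),
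$$
\sum_{\mathbf z}\pi(\mathbf z)^2\le L^{C}e^{-c(2-s)\delta_1k^\gamma N}.
$$
This is at most $e^{-MN}$ if $k$ is large enough. ∎

To compare the range with the local time, we cut the tree into small pieces. Mark the root, and mark each other individual independently with probability $q$. The *piece* of a marked individual $v$ consists of its strict descendants $v'$ such that no individual strictly between $v$ and $v'$ is marked. The pieces partition the individuals other than the root.

Let $p_q(y)$ be the probability that the piece of an individual at $y$ visits $0$. Put
$$
h_q:=-\log(1-p_q),\qquad C_0:=1/g(0).
$$
Since the individual may be childless, $e^{h_q}\le C_0$. The next lemma is proved in the appendix.

**Lemma 6.** *The limit defining $\beta$ exists in $(0,\infty)$. For each $\eta>0$ there is a smooth, compactly supported probability density $\kappa_1$ on $\mathbb R^d$ such that*
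$$
\limsup_{q\to0}\sum_{x\in\mathbb Z^d}\big|qh_q(x)-\beta q^{d/2}\kappa_1(\sqrt q\,x)\big|\le\eta .
$$

**Lemma 7.** *Fix $M$, $M_1$, $M'$ and $\delta>0$. There is a smooth probability density $\kappa$, supported in $B(0,\delta)$, with the following property. Put $f:=\bar\ell*\kappa$. For large $L$, all $z$, and all deterministic $\varphi:Q_z\to[0,1]$,*
$$
\mathbb P\Big(\mathcal G,\ \Big|\sum_{x\in Q_z}\varphi(x)\big(1_{\{x\notin R\}}-e^{-\beta f(x/L)}\big)\Big|>\delta L^d\Big)\le e^{-M'N}.
$$

*Proof.* Let $\eta>0$ be small, and take $\kappa_1$ from Lemma 6. Let $\varepsilon>0$, to be chosen after $\eta$. Put $q:=(\varepsilon L)^{-2}$ and $\kappa:=\varepsilon^{-d}\kappa_1(\cdot/\varepsilon)$. In this proof, $c$ and $C$ may depend on $M_1$ but not on $\eta$ or $\varepsilon$.

**Step 1.** Let $\mu(y)$ be the number of marked individuals at $y$, and put $H:=\mu*h_q$. We show that $H(x)$ is close to $\beta f(x/L)$.

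Partition space into cubes of side $rL$, where $r$ is small and fixed. Given a tree in $\mathcal G$, the number of marks in a cube, apart from the root, is binomial with mean at most $CqL^d$. Only $e^{O(N)}$ cubes are occupied. By Bernstein's inequality, outside an event of conditional probability $e^{-c(r,\varepsilon)L^{d-2}}$, every cube $Q$ satisfies
$$
|\mu(Q)-q\ell(Q)|\le r^{d+1}qL^d .
$$
Let $\mathcal G_1$ be the intersection of $\mathcal G$ with this last property. If $r$ is small enough in terms of $\kappa$ and $\eta$, then on $\mathcal G_1$
$$
\sup_y\mu(Q_z+y)\le CqL^d,\qquad \sup_x\Big|\frac1{qL^d}\sum_y\mu(y)\kappa\Big(\frac{x-y}L\Big)-f(x/L)\Big|\le\eta. \tag{4.7}
$$
Together with Lemma 6, this gives $\sum_{x\in Q_z}|H(x)-\beta f(x/L)|\le C\eta L^d$. Hence, on $\mathcal G_1$,
$$
\#\{x\in Q_z:|H(x)-\beta f(x/L)|>\sqrt\eta\}\le C\sqrt\eta\,L^d. \tag{4.8}
$$

**Step 2.** We bound the exponential moment of the number $Z$ of individuals of one piece that lie in $Q_z$. Put $\theta:=c_1q^2$ and
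$$
\psi:=3\theta\sum_{n\ge0}(1-q/2)^nP^{n+1}1_{Q_z}\le6c_1q .
$$
We claim that, if $c_1$ is a small constant, the piece of an individual at $y$ satisfies
$$
\mathbb Ee^{\theta Z}\le1+\psi(y). \tag{4.9}
$$
Let $1+\psi_n$ be this expectation for the piece truncated at depth $n$. Then $\psi_0=0$ and
$$
1+\psi_{n+1}=g\big(P[e^{\theta1_{Q_z}}(1+(1-q)\psi_n)]\big).
$$
If $\psi_n\le\psi$, the argument of $g$ is at most $1+\alpha$, where $\alpha:=2\theta P1_{Q_z}+(1-q)P\psi\le8c_1q$. For small $c_1$ we have $g(1+\alpha)\le1+(1+q/2)\alpha$. Therefore
$$
\psi_{n+1}\le3\theta P1_{Q_z}+(1-q/2)P\psi=\psi .
$$
This proves (4.9). Note also that $\langle\mu,\psi\rangle\le C\theta L^d$ on $\mathcal G_1$, by (4.7).

**Step 3.** Reveal the pieces one at a time, in the order in which their marked ancestors are discovered. Let $y_i$ be the position of the $i$th of these ancestors. Let $R_i$ be the set of sites visited by the first $i$ pieces, and put $H_i(x):=\sum_{j\le i}h_q(x-y_j)$. For each $x$,
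$$
m_i(x):=1_{\{x\notin R_i\}}e^{H_i(x)}
$$
is a martingale. It is held constant once the pieces are exhausted.

Fix a deterministic function $a:Q_z\to[0,\infty)$. Let $\tau_x$ be the first $i$ with $H_i(x)>a(x)$, and set
$$
Y_i:=\sum_{x\in Q_z}\varphi(x)e^{-a(x)}m_{i\wedge\tau_x}(x).
$$
The increment $Y_i-Y_{i-1}$ is the conditional mean of a variable $\xi_i$ minus $\xi_i$. Here $\xi_i$ is a sum, over the sites of $Q_z$ visited by piece $i$, of predictable weights in $[0,C_0]$. Thus $0\le\xi_i\le C_0Z_i$, where $Z_i$ is the variable $Z$ for piece $i$.

For $|\lambda|\le\theta/C_0$, (4.9) shows that the logarithm of the conditional expectation of $e^{\lambda(Y_i-Y_{i-1})}$ is at most
$$
\mathbb E\big[e^{|\lambda|\xi_i}-1-|\lambda|\xi_i\ \big|\ \text{past}\big]\le(C_0\lambda/\theta)^2\psi(y_i).
$$
Hence $\exp\{\lambda(Y_i-Y_0)-(C_0\lambda/\theta)^2\sum_{j\le i}\psi(y_j)\}$ is a supermartingale. Taking $\lambda=\pm c\eta\theta$ gives
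$$
\mathbb P(\mathcal G_1,\ |Y_\infty-Y_0|>\eta L^d)\le2e^{-c\eta^2\theta L^d}=2e^{-cc_1\eta^2\varepsilon^{-4}N}. \tag{4.10}
$$

**Step 4.** Write $m(x)$ for the final value of the stopped martingale. For $x\ne0$,
$$
1_{\{x\notin R\}}-1_{\{H(x)<a(x)\}}\le e^{-a(x)}m(x)\le1_{\{x\notin R\}}+C_01_{\{H(x)>a(x)\}}. \tag{4.11}
$$
On $\mathcal G$, the function $f$ is bounded and Lipschitz, with constants that depend only on $M_1$ and $\kappa$. So there is a deterministic family of functions, whose size is independent of $L$ and $z$, that always contains some $\tilde f$ with $|\tilde f-\beta f(\cdot/L)|\le\frac12\sqrt\eta$ on $Q_z$.

Apply (4.10) to all the functions $a_\pm:=(\tilde f\pm\frac32\sqrt\eta)_+$. Use $a_-$ in the first inequality of (4.11) and $a_+$ in the second. By (4.8), the exceptional indicators are nonzero at no more than $C\sqrt\eta L^d$ sites. Since $Y_0=\sum\varphi e^{-a_\pm}$, the sum in the statement is then at most $C\sqrt\eta L^d$ in absolute value.

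Choose $\eta$ with $C\sqrt\eta\le\delta$. Then choose $\varepsilon$ so small that $\kappa$ is supported in $B(0,\delta)$ and $cc_1\eta^2\varepsilon^{-4}>M'$. ∎

The last ingredient concerns the variational problem. For $U\in C_c^\infty(\mathbb R^d)$ and a Radon measure $\mu$, put
$$
W_U:=-\frac1{2d}\Delta U-\frac{\sigma^2}2U^2,\qquad \mathcal E(\mu):=\sup_U\langle\mu,W_U\rangle .
$$
For a smooth, compactly supported probability density $\kappa$ and $K<\infty$, put
$$
\Theta_K(\mu,\mu'):=\int_{B(0,K)}(1-e^{-\beta\mu*\kappa})(1-e^{-\beta\mu'*\kappa})\,dx .
$$
The next lemma is also proved in the appendix.

**Lemma 8.** *(i) We have $0<\chi_d<\infty$. For each $\eta>0$ there is a continuous, compactly supported $m\ge0$ such that $F:=\Gamma*m$ satisfies*
$$
\operatorname{vol}(\beta F)>1,\qquad \int\frac{m^2}{2\sigma^2F}\,dx\le\frac{\mathcal I}2+\eta .
$$

*(ii) For all $\mu,\mu'\in\mathcal K$, we have $\mathcal E(\mu)+\mathcal E(\mu')\ge\mathcal I\,\Theta_K(\mu,\mu')^\gamma$.*

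### 4.3. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Put $M:=2\mathcal I+2$, and take $M_1$ from Lemma 5. The proof has five steps. Steps 2 and 3 give the upper bound, and Steps 4 and 5 the lower bound.

**Step 1.** We replace the ranges by profiles. Let $\delta_0>0$, and take $\kappa$ from Lemma 7 with $\delta=\delta_0$ and $M'=(d+1)M$. Put $f:=\bar\ell*\kappa$ and $f':=\bar\ell'*\kappa$.

Apply Lemma 7 to $R$ with $\varphi=1_{R'}$, conditionally on the second walk. Apply it to $R'$ with $\varphi=1-e^{-\beta f(\cdot/L)}$, conditionally on the first. At most $Ce^{dMN}$ cubes meet $[-\Lambda,\Lambda]^d$, and $f,f'$ are uniformly Lipschitz on $\mathcal G\cap\mathcal G'$. So, outside an event of probability $Ce^{-MN}$, the event $\mathcal G\cap\mathcal G'$ holds and each of these cubes satisfies
$$
\Big|L^{-d}|R\cap R'\cap Q_z|-\int_{z+[0,1)^d}(1-e^{-\beta f})(1-e^{-\beta f'})\,dx\Big|\le3\delta_0. \tag{4.12}
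$$

**Step 2.** We choose test functions. Fix $\delta\in(0,1/10)$, take $k$ from Lemma 5(ii), and use Step 1 with $\delta_0=\delta/k$.

The map $\Theta_K$ is continuous on the compact set $\mathcal K^2$, and so is each map $\mu\mapsto\langle\mu,W_U\rangle$. By Lemma 8(ii) and compactness, there is a finite set $\mathcal U_K$ of pairs $(U,U')$ such that each $(\mu,\mu')\in\mathcal K^2$ satisfies
$$
\langle\mu,W_U\rangle+\langle\mu',W_{U'}\rangle\ge\mathcal I\,\Theta_K(\mu,\mu')^\gamma-\delta/k \tag{4.13}
$$
for some pair in $\mathcal U_K$. Choose $r(K)\ge K$ so that all these functions are supported in $B(0,r(K)/2)$. Define $K_0:=d$ and $K_{i+1}:=K_i+2r(K_i)$.

Suppose that $|R\cap R'|\ge L^d$, and that neither of the exceptional events of Lemma 5(ii) and Step 1 occurs. We sort the cubes given by Lemma 5(ii) into groups. At stage $0$, each cube $Q_z$ is a group with centre $z$. If at stage $i$ two centres are within distance $2r(K_i)$, we merge their groups, keep one of the two centres, and pass to stage $i+1$.

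This stops at some stage $i<k$, with $n\le k$ groups and centres $z_1,\dots,z_n$. The centres are more than $2r(K_i)$ apart. Group $j$ lies in $B(Lz_j,K_iL)$, and both walks visit $Q_{z_j}$.

Let $v_jL^d$ be the number of points of $R\cap R'$ in group $j$, and let $k_j$ be the number of its cubes. Put $\tilde v_j:=(v_j-3k_j\delta/k)_+$, so that
$$
\sum_j\tilde v_j\ge1-5\delta .
$$
Let $\bar\ell_j$ and $\bar\ell'_j$ be the translates of $\bar\ell$ and $\bar\ell'$ by $-z_j$. By (4.12), $\Theta_{K_i}(\bar\ell_j,\bar\ell_j')\ge\tilde v_j$. By (4.13), there are pairs $(U_j,U_j')\in\mathcal U_{K_i}$ with
$$
\sum_{j=1}^n\big(\langle\bar\ell_j,W_{U_j}\rangle+\langle\bar\ell_j',W_{U_j'}\rangle\big)\ge\mathcal I\sum_j\tilde v_j^{\,\gamma}-\delta. \tag{4.14}
$$
Since $\gamma<1$, the right side is at least $\mathcal I(1-5\delta)^\gamma-\delta$.

**Step 3.** We apply the exponential Chebyshev inequality. Fix $i$, $n$, the pairs $(U_j,U_j')$, and centres that are more than $2r(K_i)$ apart. Put
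$$
u(x):=L^{-2}\sum_jU_j(x/L-z_j),
$$
and define $V$ as in Lemma 4. Define $V'$ in the same way from the $U_j'$. The supports are disjoint, and $g(1+r)=1+r+\sigma^2r^2/2+O(r^3)$. Taylor expansion therefore gives
$$
V(x)=L^{-4}\sum_jW_{U_j}(x/L-z_j)+O(L^{-6}),
$$
where the error vanishes outside the balls $B(Lz_j,r(K_i)L)$. On $\mathcal G$ it follows that $\langle\ell,V\rangle=N\sum_j\langle\bar\ell_j,W_{U_j}\rangle+o(N)$, uniformly in the centres.

Let $\alpha>0$ and $\theta\in(0,1)$. Consider the event that $\mathcal G\cap\mathcal G'$ holds, both walks visit every $Q_{z_j}$, and the left side of (4.14) is at least $\alpha$. By independence and Lemma 4, its probability is at most
$$
e^{-\theta\alpha N+o(N)}S(0,z_1,\dots,z_n)^2 .
$$
By (4.3), the sum over all centres is at most $e^{-\theta\alpha N+o(N)}$. The number of choices for $i$, $n$ and the test functions does not depend on $L$.

Take $\alpha=\mathcal I(1-5\delta)^\gamma-\delta$, and let $\theta\uparrow1$ and $\delta\downarrow0$. We obtain
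$$
\limsup_{L\to\infty}N^{-1}\log\mathbb P(|R\cap R'|\ge L^d)\le-\mathcal I .
$$

**Step 4.** We create a large initial population and change its birth rate. Fix a small $\eta>0$, and take $m$ and $F$ from Lemma 8(i). Let $n:=\lfloor\eta L^{d-2}\rfloor$, and let $Z_n$ be the size of generation $n$.

Consider the size-biased law $d\widehat{\mathbb P}=Z_n\,d\mathbb P$. It has the following description [15]. There is a line of descent $v_0,\dots,v_n$, whose positions form a simple random walk. Each $v_i$ with $i<n$ has an independent size-biased number of children, one of which is $v_{i+1}$. The other children and $v_n$, which we call *seeds*, start independent ordinary branching random walks. For every event $\mathcal A$,
$$
\mathbb P(\mathcal A)\ge L^{-d}\,\widehat{\mathbb P}(\mathcal A,\ Z_n\le L^d). \tag{4.15}
$$

Each $v_i$ with $i<n$ has on average $\sigma^2$ children other than $v_{i+1}$. So, with $\widehat{\mathbb P}$-probability at least $e^{-C\eta N}$, the line stays in $B(0,L)$ and the number of seeds lies between $\sigma^2n/2$ and $2\sigma^2n$. Here $C$ depends only on $d$. Condition on such a configuration, and let $\nu(x)$ be the number of seeds at $x$. The estimates below are uniform in the configuration, and their constants may depend on $\eta$.

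Define
$$
m_L(x):=L^{-2}m(x/L),\qquad \phi:=G*\nu+G*Pm_L,\qquad b:=m_L/\phi .
$$
Since $G\sim\Gamma$, we have $G*Pm_L(x)=F(x/L)+o(1)$, uniformly for $x/L$ in compact sets. In particular $0\le b\le CL^{-2}$.

Let $\mathbb Q$ be the law of the forest of the seeds in which an individual at $x$ has $j$ children with probability $p_je^{j\vartheta(x)}/g(e^{\vartheta(x)})$. Here $\vartheta(x)$ is chosen so that the mean is $1+b(x)$. Then $\vartheta=O(b)$, and the relative entropy of this offspring law with respect to $(p_j)$ is
$$
\mathrm e(x)=(1+o(1))\,\frac{b(x)^2}{2\sigma^2}.
$$
Write $\ell^*\le\ell$ for the local time of the forest.

We claim that $\mathbb E_{\mathbb Q}\ell^*=\phi$. The mean is the minimal nonnegative solution of $y=\nu+P((1+b)y)$, and $\phi$ solves this equation. The difference $\zeta:=\phi-\mathbb E_{\mathbb Q}\ell^*\ge0$ tends to zero at infinity, so $\zeta=G*P(b\zeta)$. Let $\lambda$ be the maximum of $\zeta/\phi$ on $\{b>0\}$. Then
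$$
\zeta\le\lambda\,G*Pm_L=\lambda(\phi-G*\nu).
$$
Evaluating at a maximizer gives $\lambda=0$, and the claim follows. In particular, only finitely many individuals have a modified offspring law, so the forest is finite $\mathbb Q$-almost surely.

Next let $0\le\varphi\le1$ be supported in $B(0,AL)$, for a fixed $A$. We claim that
$$
\operatorname{Var}_{\mathbb Q}\langle\ell^*,\varphi\rangle\le CL^{d+4}. \tag{4.16}
$$
The mean of $\langle\ell^*,\varphi\rangle$ for a single ancestor at $x$ is $\Psi(x):=\varphi(x)+(1+b(x))y(x)$, where
$$
y:=\sum_{i\ge0}(P(1+b))^iP\varphi .
$$
Any partial sum $\tilde y$ of this series satisfies $\tilde y\le G*P(\varphi+b\tilde y)$. Let $\lambda$ now be the maximum of $\tilde y/\phi$ on $\{b>0\}$. Then $\tilde y\le G*P\varphi+\lambda(\phi-G*\nu)$, so $\lambda\,G*\nu\le G*P\varphi$ at a maximizer. On $\{b>0\}$ we have $G*\nu\ge c$ and $G*P\varphi\le CL^2$. Hence $\lambda\le CL^2$, and
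$$
\Psi(x)\le CL^2(1+|x|/L)^{2-d}.
$$
Count generations from the seeds. The martingale $\sum_{|v|<i}\varphi(X_v)+\sum_{|v|=i}\Psi(X_v)$ converges to $\langle\ell^*,\varphi\rangle$. Each individual $v$ contributes a conditional variance of at most $CP(\Psi^2)(X_v)$. The total variance is therefore at most
$$
C\langle\phi,P(\Psi^2)\rangle=C\langle\nu+Pm_L,\ G*P(\Psi^2)\rangle\le CL^{d-2}\cdot L^6 ,
$$
which is (4.16).

**Step 5.** We complete the lower bound. Let $j_v$ be the number of children of $v$. The logarithm of the density of $\mathbb Q$ with respect to the original law of the forest is
$$
\sum_v\vartheta(X_v)\big(j_v-1-b(X_v)\big)+\langle\ell^*,\mathrm e\rangle .
$$
Under $\mathbb Q$, the first term is centred and has variance at most $C\langle\phi,b^2\rangle\le CN$. The second term has variance at most $CN$, by (4.16). Its mean is
$$
\langle\phi,\mathrm e\rangle=(1+o(1))\sum_x\frac{m_L(x)^2}{2\sigma^2\phi(x)}\le N\Big(\frac{\mathcal I}2+\eta+o(1)\Big).
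$$
So the logarithm of the density is at most $N(\mathcal I/2+2\eta)$ with $\mathbb Q$-probability tending to one. Also
$$
\mathbb E_{\mathbb Q}Z_n\le\sum_x\nu(x)+\langle\phi,b\rangle\le CL^{d-2},
$$
so $Z_n\le L^d$ with $\mathbb Q$-probability tending to one.

Choose a finite union $D$ of unit cubes $z+[0,1)^d$ with $\int_D(1-e^{-\beta F})^2dx>1$. Let $\delta_0$ be small, take $\kappa$ from Step 1, and define
$$
\mathcal A:=\{\bar\ell*\kappa\ge F*\kappa-\delta_0\text{ on }D\}.
$$
The functions $\kappa(x-\cdot)$, $x\in D$, form a totally bounded set in the supremum norm. They are supported in a fixed ball, in which the rescaled forest has bounded mean mass. Since $\phi(x)\ge F(x/L)-o(1)$ there, (4.16) gives $\mathbb Q(\mathcal A)\to1$. Changing the measure back and using (4.15), we obtain
$$
\mathbb P(\mathcal A)\ge\exp\{-N(\mathcal I/2+C\eta)\},
$$
with $C$ independent of $\eta$.

The function $F$ is uniformly continuous, and $\kappa$ is supported in $B(0,\delta_0)$. So, if $\delta_0$ is small, $\mathcal A\cap\mathcal A'$ and (4.12) together imply $|R\cap R'|\ge L^d$. Hence
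$$
\mathbb P(|R\cap R'|\ge L^d)\ge e^{-N(\mathcal I+2C\eta)}-C'e^{-MN}.
$$
Since $M>\mathcal I$ and $\eta$ is arbitrary, (2.1) follows.

Replacing $t$ by $xt$ in (2.1) gives the upper tail of $|R\cap R'|/t$ at every level $x>0$. The function $\mathcal Ix^\gamma$ is continuous, strictly increasing and zero at the origin. The large deviation principle follows by taking differences of tails. ∎

*Proof of Theorem 2.* We may assume that $b$ is so close to $1$ that $b^{\gamma-1}<2$. Choose $\delta$ so small that
$$
\alpha:=\mathcal I(1-5\delta)b^{\gamma-1}-\delta>\mathcal I .
$$
Run Steps 1–3 above with this $\delta$, and put $K:=K_k$.

Suppose that $|R\cap R'|\ge L^d$ and that no ball of radius $KL$ contains more than $bL^d$ points of $R\cap R'$. Then every $\tilde v_j$ is at most $b$, so
$$
\sum_j\tilde v_j^{\,\gamma}\ge b^{\gamma-1}\sum_j\tilde v_j\ge(1-5\delta)b^{\gamma-1}.
$$
The right side of (4.14) is then at least $\alpha$. By Step 3, this event has probability at most $e^{-\theta\alpha N+o(N)}+Ce^{-MN}$. Choose $\theta<1$ with $\theta\alpha>\mathcal I$, and divide by the probability in (2.1). ∎

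## Appendix A: Additional proofs

### A.1. Proof of Lemma 6

We allow $q=0$, in which case the piece of the root is the whole of its progeny. Put $\pi_q(0):=1$ and $\pi_q(y):=(1-q)p_q(y)$ for $y\ne0$. Conditioning on the first generation gives
$$
p_q=1-g(1-P\pi_q)=P\pi_q-\varrho(P\pi_q),\qquad \varrho(r):=g(1-r)-1+r\in[0,\sigma^2r^2/2].
$$
Therefore
$$
p_q=(1-q)Pp_q+s_q,\qquad s_q:=\big(1-(1-q)p_q(0)\big)P1_{\{0\}}-\varrho(P\pi_q).
$$
The first moment bound gives $p_q\le G$ and $\pi_q\le G$. Hence $|s_q|\le CG^2$, which is summable. The tree is finite, so $p_q\to p_0$ pointwise as $q\to0$. Thus $s_q\to s_0$ in $\ell^1$.

Since $p_0$ vanishes at infinity, $p_0=G*s_0$. The bound $|s_0(x)|\le C(1+|x|)^{4-2d}$ then gives $p_0(x)/G(x)\to\sum_ys_0(y)$. So $\beta$ exists and equals $\sum_ys_0(y)$.

Lemma 3(ii) with $V=c_01_{\{0\}}$ gives $\mathbb E_x\ell(0)^2\le CG(x)$. By the Cauchy–Schwarz inequality, $\mathbb P_x(0\in R)\ge cG(x)$. Hence $\beta>0$.

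For $q>0$ we have $qp_q=\lambda_q*s_q$, where
$$
\lambda_q:=q\sum_{n\ge0}(1-q)^nP^n(0,\cdot)
$$
is the law of simple random walk at an independent geometric time. By the local central limit theorem, $x\mapsto q^{-d/2}\lambda_q(\lfloor x/\sqrt q\rfloor)$ converges in $L^1(\mathbb R^d)$. The limit $\kappa_*$ is the density of a Brownian motion at an independent exponential time. Parity plays no role, because even and odd times have asymptotically equal weights.

In particular, $\|\lambda_q(\cdot+y)-\lambda_q\|_1\to0$ for each fixed $y$. It follows that $\|qp_q-\beta\lambda_q\|_1\to0$. Moreover,
$$
q\|h_q-p_q\|_1\le Cq\sum_xG(x)^2\to0 .
$$
Any smooth, compactly supported probability density $\kappa_1$ with $\beta\|\kappa_1-\kappa_*\|_1\le\eta$ has the required property. ∎

### A.2. Proof of Lemma 8

Replacing $f$ by $f(\cdot/\lambda)$ multiplies $E(f)$ by $\lambda^{d-4}$ and $\operatorname{vol}(f)$ by $\lambda^d$. Therefore
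$$
E(f)\ge\chi_d\operatorname{vol}(f)^\gamma\qquad(f\in\mathcal C). \tag{A.1}
$$

(i) The fourth power of a function in $C_c^\infty$ has finite energy $E$, so $\chi_d<\infty$.

Let $f\in\mathcal C$ be nonzero with $E(f)<\infty$. For small $\delta>0$, put $\Phi(r):=(\sqrt r-\sqrt\delta)_+^2$. This function is convex, nondecreasing and $C^1$. It satisfies $\Phi'(r)^2/\Phi(r)=1/r$ for $r>\delta$. Set
$$
m_0:=\frac1{2d}\Phi'(f)(-\Delta f)_+,\qquad F_0:=\Gamma*m_0 .
$$
Both $m_0$ and $\Phi(f)$ are continuous with compact support. By convexity, $-\frac1{2d}\Delta\Phi(f)\le m_0$ in the sense of distributions. Hence $F_0\ge\Phi(f)$, and
$$
\int\frac{m_0^2}{F_0}\le\frac{E(f)}{4d^2},\qquad \liminf_{\delta\to0}\operatorname{vol}(F_0)\ge\operatorname{vol}(f). \tag{A.2}
$$

Let $p:=d/(d-4)\in(1,2)$. The Hardy–Littlewood–Sobolev inequality [9] and Hölder's inequality give
$$
\|F_0\|_p\le C\|m_0\|_{d/(d-2)}\le C\Big(\int\frac{m_0^2}{F_0}\Big)^{1/2}\|F_0\|_p^{1/2}.
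$$
The norm $\|F_0\|_p$ is finite, so $\|F_0\|_p\le CE(f)$. Since $(1-e^{-r})^2\le r^p$, (A.2) gives $\operatorname{vol}(f)\le CE(f)^p$. Thus $\chi_d>0$.

Now choose $f$ with $\operatorname{vol}(f)>1$ and $E(f)$ close to $\chi_d$, which is possible by dilation. Take $\delta$ small, and put $m:=m_0/\beta$. Then $\beta F=F_0$, so $\operatorname{vol}(\beta F)>1$, and
$$
\int\frac{m^2}{2\sigma^2F}\le\frac{E(f)}{8d^2\sigma^2\beta}.
$$
The right side is as close to $\mathcal I/2$ as we wish.

(ii) We may assume that $\mathcal E(\mu)$ and $\mathcal E(\mu')$ are finite. Put $f:=\mu*\kappa$. The class of test functions is translation invariant, so $\langle f,W_U\rangle\le\mathcal E(\mu)$ for all $U$. Integrate by parts and optimize over $U$ supported in $\{f>0\}$. This gives
$$
\frac{E(f)}{8d^2\sigma^2}\le\mathcal E(\mu)<\infty .
$$

We check that $f$ vanishes at infinity. Since $\mu\in\mathcal K$, the function $f$ and all its derivatives are bounded. Also $\Delta f=0$ almost everywhere on $\{f=0\}$, so $\int(\Delta f)^2\le\|f\|_\infty E(f)<\infty$. If $|x_n|\to\infty$, a subsequence of $f(x_n+\cdot)$ therefore converges locally in $C^2$ to a bounded harmonic function. This limit is constant. Its integral over $B(0,\rho)$ is $O(\rho^4)$, so the constant is zero. Hence $f\in\mathcal C$.

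Put $v:=\operatorname{vol}(\beta f)$ and $v':=\operatorname{vol}(\beta\,\mu'*\kappa)$. Since $E(\beta f)=\beta E(f)$, (A.1) gives $\mathcal E(\mu)\ge\frac12\mathcal Iv^\gamma$, and likewise for $\mu'$. By the Cauchy–Schwarz inequality, $\Theta_K(\mu,\mu')\le\sqrt{vv'}$. Therefore
$$
\mathcal E(\mu)+\mathcal E(\mu')\ge\frac{\mathcal I}2\big(v^\gamma+v'^{\,\gamma}\big)\ge\mathcal I(vv')^{\gamma/2}\ge\mathcal I\,\Theta_K(\mu,\mu')^\gamma .\qquad∎
$$
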